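\documentclass[aps,prl,amsmath,amssymb,onecolumn]{revtex4}
\usepackage{bm}
\newcommand{\bk}{{\bm k}}
\newcommand{\bl}{{\bm l}}
\newcommand{\bp}{{\bm p}}
\newcommand{\be}{{\bm e}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bz}{{\bm z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Three-dimensional Phase Field Quasicrystals Against All Periodic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of icosahedral quasicrystals in phase field crystal models has so far
been judged against finite lists of competitors. For the two-length-scale model in its
weakly nonlinear limit, we prove that in an explicit open range of parameters the
icosahedral state has lower free energy than the liquid and than every periodic crystal,
whatever its lattice, symmetry, amplitudes or phases. For equal growth rates near
melting, we also prove that it is the global minimum of the complete 60-mode problem.
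Further from melting, a pentagonal quasicrystal missing from the published phase
diagram has lower free energy than the icosahedral one.
\end{abstract}

\maketitle

Quasicrystals (QCs) have sharp diffraction peaks but no lattice of periods. They occur
in alloys~\cite{Shechtman} and in soft matter~\cite{Zeng}, and a theory of either must
explain why no ordinary crystal does better. In Landau theory, the contest is decided
by resonances among density waves. With one wavelength, Alexander and
McTague~\cite{AM} argued that three-wave resonances select the body-centered cubic (bcc)
crystal. Further couplings or a second wavelength can favor
QCs~\cite{Bak,MT,KKL,LP}.

Subramanian, Archer, Knobloch and Rucklidge~\cite{SAKR} introduced a phase field
crystal (PFC) model with two wavelengths in the golden ratio, and found a region where
the icosahedral QC has the lowest free energy among several classes of solutions.
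Later work has examined related icosahedral models~\cite{JZS}, further length
scales~\cite{SBL}, and the influence of other wave numbers~\cite{Ratliff,WSJ}. These
studies also compare selected candidates. The rigorous results of
Refs.~\cite{BIS,MRRZ} establish that quasiperiodic solutions exist, but do not rank
them against all crystals. Here we supply that comparison for the model of
Ref.~\cite{SAKR}. We know of no earlier result of this kind for an isotropic Landau
model. The obstacle is that a lattice with a large unit cell can place arbitrarily many
wavevectors on the two critical spheres. We overcome it by showing that arithmetic
restricts how these wavevectors can resonate.

The free energy per unit volume of the density deviation $U(\bx)$ is
\begin{equation}
F[U]=\Big\langle-\tfrac12U\mathcal LU-\tfrac Q3U^3+\tfrac14U^4\Big\rangle ,
\label{eq:F}
\end{equation}
where $\av{\cdot}$ is the spatial mean. The symbol of $\mathcal L$, which is the growth
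rate of Ref.~\cite{SAKR} divided by $k^2$, has the form
\begin{equation}
\ell(k)+\sigma_0q^{-4}\Pi(k)^2,\qquad \Pi(k)=(1-k^2)(q^2-k^2).
\end{equation}
Here $q=(\sqrt5-1)/2$, $\sigma_0<0$, and $\ell$ is a polynomial of degree at most eight,
linear in $(\mu,\nu)$, with $\ell(1)=\mu$ and $\ell(q)=\nu$. Rescaling $U$ by $Q$ and
$\mu,\nu,\sigma_0$ by $Q^2$ sets $Q=1$, and the weakly nonlinear limit becomes
$\sigma_0\to-\infty$.

A \emph{two-shell field} is a real finite sum
$U=\sum_{\bk\in S}a_\bk e^{i\bk\cdot\bx}$, with $S=-S$ and every $|\bk|\in\{1,q\}$.
If $U_1$ and $U_q$ are its parts on the two shells, then for every $\sigma_0$ its free
energy is
\begin{equation}
f[U]=-\tfrac\mu2\av{U_1^2}-\tfrac\nu2\av{U_q^2}-\tfrac13\av{U^3}+\tfrac14\av{U^4}.
\label{eq:f}
\end{equation}
This is the functional from which the phase diagram of Ref.~\cite{SAKR} is computed.
The \emph{rank} of $U$ is the dimension of the rational vector space $V$ spanned by $S$.
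Periodic fields have rank at most three. By an icosahedral state we mean a field on the
60 icosahedral wavevectors with one real amplitude on each shell. Writing
$\bar\mu=(\mu+\nu)/2$ and $\Delta=(\mu-\nu)/2$, we prove four statements.

\begin{enumerate}
\item[(A)] Every two-shell field of rank at most three satisfies
\begin{equation}
\av{U^3}^2\le\tfrac{11}{24}\av{U^2}\av{U^4}.
\label{eq:main}
\end{equation}
Every periodic field on a single shell satisfies
$\av{U^3}^2\le\frac43\av{U^2}^3$, with equality for bcc.

\item[(B)] In the triangle
\begin{equation}
\mu,\ \nu\le-\tfrac{11}{108}\approx-0.1019,\qquad
\bar\mu>-\tfrac{512}{4617}\approx-0.1109,
\label{eq:triangle}
\end{equation}
every periodic two-shell field has $f\ge0$, while an icosahedral state has $f<0$.
Given such $(\mu,\nu)$ and any length $L$, for all sufficiently negative $\sigma_0$
this state has lower $F$ than every smooth periodic field, of arbitrary Fourier content,
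that has three independent periods of length at most $L$.

\item[(C)] For $-512/4617<\mu=\nu\le-0.088$, an icosahedral state minimizes $f$ over
all complex amplitudes of the 60 modes. The minimizer is unique up to translations and
phason shifts.

\item[(D)] For $-0.071\le\bar\mu<0$ and $|\Delta|\le0.8|\bar\mu|$, a pentagonal QC of
rank five has lower $f$ than every icosahedral state.
\end{enumerate}

We begin with an algebraic description of the two shells. Since $q^2$ is irrational,
there is a $\mathbb Q$-linear map $\pi:\mathbb R\to\mathbb Q$ with
$\pi(1)=\pi(q^2)=1$. This device goes back to Dehn~\cite{Dehn}. The rational symmetric
bilinear form $C(\bk,\bl)=\pi(\bk\cdot\bl)$ on $V$ then satisfies
\begin{equation}
C(\bk):=C(\bk,\bk)=1\qquad\text{for all }\bk\in S .
\label{eq:C}
\end{equation}
The two spheres have become a single quadric, although $C$ may be indefinite or
degenerate. For a periodic field on one shell, scaled to radius 1, only $\pi(1)=1$ is
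needed. We can then choose $\pi$ to move the entries of the Gram matrix of a lattice
basis as little as we like, so that $C$ is positive definite.

For a field $u$ normalized by $\av{u^2}=1$, let $c_\bp$ be the Fourier coefficients of
$u^2$, and put
\begin{equation}
T=\av{u^3},\qquad K=\av{u^4}=\sum_\bp|c_\bp|^2,\qquad E=\sum_{\bk\in S}|c_\bk|^2 .
\end{equation}
Then $c_{\bm0}=1$, and $T^2\le E$ by the Cauchy--Schwarz inequality.

Call each pair $\pm\bk$ in $S$ a \emph{point} $i$, and give it weights
$b_i=\sqrt2|a_\bk|$ and $y_i=b_i^2$, so that $\sum y_i=1$. Three points form a
\emph{triad} if suitable representatives sum to zero, and points in a common triad are
\emph{adjacent}. By Eq.~(\ref{eq:C}), $\bk\pm\bl\in S$ requires
$C(\bk,\bl)=\mp\frac12$. Hence two points lie in at most one triad, and $C$ is positive
definite on the plane of a triad. Set $h_i=\sum b_jb_m$, summed over the triads
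$\{i,j,m\}$. Then $|c_\bk|\le h_i$, which gives
\begin{equation}
|T|\le\sqrt2\sum_ib_ih_i,\qquad
E\le2\sum_ih_i^2=A+4\sum b_jb_mb_{j'}b_{m'} .
\label{eq:h}
\end{equation}
Here $A=\sum y_jy_m$ runs over ordered adjacent pairs, and the last sum runs over
unordered pairs of distinct triads $\{i,j,m\}$, $\{i,j',m'\}$ that share a point. We
also write $J=\sum y_i^2$. Each term of the last sum can be bounded using either
\emph{matching} of its four outer points,
\begin{equation}
4b_jb_mb_{j'}b_{m'}\le2(y_jy_{j'}+y_my_{m'})
\quad\text{or}\quad
4b_jb_mb_{j'}b_{m'}\le2(y_jy_{m'}+y_my_{j'}),
\label{eq:match}
\end{equation}
or using any convex combination of the two. In this situation we call $i$ a
\emph{hinge} of $j$ and $j'$, and we let $\eta(j,j')$ be the number of hinges. The
equal combination gives
\begin{equation}
E\le A+\tfrac12\sum_{j\ne j'}\eta(j,j')\,y_jy_{j'} .
\label{eq:hinge}
\end{equation}

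Low rank limits the number of hinges. Suppose that $\dim V\le3$ and that $C$ is
nondegenerate. Let $\pm\bk$ be a hinge of $\pm\bl$ and $\pm\bl'$. Fix its sign by
$C(\bk,\bl)=\frac12$, so that $C(\bk,\bl')=\alpha/2$ with $\alpha=\pm1$, and put
$t=2C(\bl,\bl')$. In the plane of $\bk$ and $\bl$, the only vectors with $C=1$ and
$C(\bk,\cdot)=\frac12$ are $\bl$ and $\bk-\bl$. Since the two triads differ,
$\bk,\bl,\bl'$ must therefore be a basis of $V$. The Gram determinant of $2C$ in this
basis is
\begin{equation}
2(2-\alpha t)(1+\alpha t)\ne0 .
\label{eq:det}
\end{equation}
For fixed $\bl,\bl',\alpha$, all hinges lie on a line $\bk+\lambda\bz$, where $\bz$ is
$C$-orthogonal to $\bl$ and $\bl'$. Nondegeneracy gives $C(\bk,\bz)\ne0$, so this line
meets $C=1$ at most twice.

If both signs of $\alpha$ occur, the two determinants~(\ref{eq:det}) belong to the same
form and differ by a rational square factor. Then $(1-t^2)(4-t^2)$ is a nonzero square.
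For $t\ne0$ this yields a rational point with $X=t^2$ and $Y\ne0$ on the curve
\begin{equation}
Y^2=X(X-1)(X-4).
\end{equation}
After the shift $X\to X+2$ this is curve 48A1 of Ref.~\cite{Cremona}, which has rank
zero and torsion of order four. All its finite rational points therefore have $Y=0$.
We conclude that
\begin{equation}
\eta\le2\ \text{ if }t\ne0,\qquad \eta\le4\ \text{ if }t=0 .
\label{eq:eta}
\end{equation}

Call $C$ \emph{cubic} if $(V,2C)$ is isometric to $\mathbb Q^3$ with its standard
scalar product. If a pair with $t\in\{0,\pm1\}$ has a hinge, then
$\alpha t\in\{0,1\}$ by Eq.~(\ref{eq:det}). The Gram matrix of $\bk,\bl,\alpha\bl'$ is
then that of $(1,1,0)$, $(1,0,1)$ and either $(1,0,-1)$ or $(0,1,1)$, so $C$ is cubic.
For any other nondegenerate $C$, adjacent pairs have no hinge and all pairs have
$\eta\le2$. Equation~(\ref{eq:hinge}) then gives
\begin{equation}
T^2\le E\le1\qquad(C\text{ nondegenerate and not cubic}).
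\label{eq:noncubic}
\end{equation}

For cubic $C$ we show that $T^2\le4/3$. Use the standard coordinates and write
$(\bk,\bl)=2C(\bk,\bl)$. Reduction modulo 4 shows that a rational solution of
$k_1^2+k_2^2+k_3^2=2$ has odd denominators and exactly one even numerator. Color each
point by the position of that numerator. Modulo 2, the product $(\bk,\bl)$ is 0 for
equal colors and 1 for different colors. Thus orthogonal points have the same color,
and every triad contains all three colors.

It follows that $\sum b_ih_i$ is linear in the amplitudes of each color. We may assume
that it is nonzero. By the arithmetic--geometric mean inequality, it does not decrease
when we rescale each color to total weight $1/3$. After rescaling, use
$T^2\le2\sum h_i^2$ and always choose the matching that pairs equal colors.
Equation~(\ref{eq:eta}) gives
\begin{equation}
T^2\le A+2\big(\tfrac13-J\big)+2O ,
\label{eq:cubic}
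\end{equation}
where $O=\sum y_jy_{j'}$ runs over ordered orthogonal pairs.

For each choice of two colors, form a graph on the points of those colors by joining
two points when their product is $0$ or $\pm1$. Let $H$ be its adjacency matrix. We
claim that, for nonnegative weights on this graph,
\begin{equation}
\Psi(y):=y^{\sf T}(H-I)y\le\tfrac12\Big(\sum y_j\Big)^2 .
\label{eq:Psi}
\end{equation}
The three values of $\Psi$ add up to at least $A+2O-2J$, and by the claim each is at
most $2/9$. Equation~(\ref{eq:cubic}) then gives $T^2\le4/3$, as required.

The claim rests on two properties of the graph.

(a) \emph{An orthogonal pair $\bl,\bl'$ has at most two common neighbors.} Three
mutually orthogonal points are impossible, because their Gram determinant 8 is not a
square. The remaining candidates are the four points
$\frac12(\bl\pm\bl'\pm\bl\times\bl')$. Two of these with the same first sign are
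orthogonal, while two with different first signs have product $\pm1$. Hence at most two
have any one color.

(b) \emph{If $(\bl,\bl')=1$, any three common neighbors include a joined pair.} Up to
sign, a common neighbor $\bk$ has $((\bk,\bl),(\bk,\bl'))=(0,1)$ or $(1,0)$. Each
condition has at most two solutions on the rational sphere. The map
$\bk\mapsto\bk+\bl-\bl'$ is a bijection from the first set of solutions to the second,
and each $\bk$ has product 1 with its image.

Now argue in the manner of Motzkin and Straus~\cite{MS}. Maximize $\Psi$ subject to
$\sum y_j=1$, discard points of zero weight, and suppose that the maximum is
$\psi>\frac12$. By the Lagrange condition, the neighbors of each $j$ have total weight
$\psi+y_j$. The common neighbors of a joined pair $j,j'$ therefore have weight at least
\begin{equation}
2\psi-1+y_j+y_{j'}>y_j+y_{j'} .
\label{eq:common}
\end{equation}
Take $j$ to be the heaviest point and $j'$ its heaviest neighbor. Each common neighbor
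weighs at most $y_{j'}$, so there are at least three of them. By (a) and (b), there are
four mutually joined points. No three of these share a color, so they form two
orthogonal pairs. By (a), each pair is the whole common neighborhood of the other.
Equation~(\ref{eq:common}) then makes each pair strictly heavier than the other. This
contradiction proves Eq.~(\ref{eq:Psi}).

We have shown that $T^2\le4/3$ whenever $C$ is nondegenerate. This includes the
single-shell part of (A), and bcc attains $T^2=48^2/12^3=4/3$. Thus the selection rule
of Ref.~\cite{AM} for the cubic term holds for all lattices, amplitudes and phases. A
related problem was treated recently by Bertucci and Bonifacio~\cite{BB}, whose bounds
on triple products in the lowest eigenspace of a flat torus are sharp in dimensions
2, 4, 8 and 24. The bound above applies to every eigenspace in dimension three.

To reach Eq.~(\ref{eq:main}) we also need a lower bound on $K$. If
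$\bk_1+\dots+\bk_4=\bm0$, any quadratic form $B$ obeys
\begin{equation}
B(\bk_1+\bk_2)+B(\bk_1+\bk_3)+B(\bk_1+\bk_4)=\sum_{j=1}^4B(\bk_j).
\label{eq:quad}
\end{equation}
Multiplying by the four amplitudes and summing gives the simplest of the spectral
identities used in Refs.~\cite{BH,BB}:
\begin{equation}
\sum_\bp B(\bp)|c_\bp|^2=\tfrac43\av{u^3\,\hat Bu},
\label{eq:sumrule}
\end{equation}
where $\hat B$ multiplies $a_\bk$ by $B(\bk)$. We may assume $T\ne0$. Then a triad
exists and $C$ is positive definite on its plane $V_0$, which leaves three cases.

First, let $C$ be positive definite. Then $C(\bk+\bl)=4-C(\bk-\bl)\le4$ for
$\bk,\bl\in S$. Taking $B=C$ and keeping only the terms $\bp=\bm0$ and $\bp\in S$,
\begin{equation}
\tfrac83K=\sum_\bp[4-C(\bp)]\,|c_\bp|^2\ge4+3E\ge6T^2 ,
\end{equation}
where the last step uses $T^2\le4/3$. Hence
$\av{u^3}^2\le\frac49\av{u^2}\av{u^4}$, which is stronger than
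Eq.~(\ref{eq:main}). This argument uses Eq.~(\ref{eq:C}) but not the Euclidean lengths.

Second, let $C$ be degenerate, with kernel $\mathbb Q\bz$. Scale $\bz$ so that every
$\bk\in S$ is $\bk_0+n_\bk\bz$ with $\bk_0\in V_0$ and $n_\bk\in\mathbb Z$. The real
fields $u_\phi=\sum a_\bk e^{in_\bk\phi}e^{i\bk_0\cdot\bx}$ have $C(\bk_0)=1$, so the
first case applies to each of them. Every moment of $u$ is the average over $\phi$ of
the same moment of $u_\phi$. Applying the Cauchy--Schwarz inequality to that average
again gives the constant $4/9$.

Third, let $C$ be nondegenerate and indefinite, so that $E\le1$ by
Eq.~(\ref{eq:noncubic}). Choose $u$ to maximize $T^2/K$ among normalized fields on the
given finite set $S$. Put $D=-\nabla^2$ and $\kappa=\av{uDu}\in[q^2,1]$. Write the part
of $u^2$ with wavevectors in $S$ as $Tu+r$, so that $\av{ur}=0$ and $E=T^2+\av{r^2}$.
Define $\xi=\av{rDu}/T$ and $\omega=\av{r^2}/T^2$. Since
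$\av{(Du-\kappa u)^2}=(1-\kappa)(\kappa-q^2)$, we have
\begin{equation}
\xi^2\le(\kappa-q^2)\,\omega .
\label{eq:xi}
\end{equation}
Stationarity of $\av{u^3}^2/(\av{u^2}\av{u^4})$ in the direction $Du$ gives
$\av{u^3Du}=K(\kappa+\frac32\xi)$. We now apply Eq.~(\ref{eq:sumrule}) with
$B(\bp)=|\bp|^2\le4$:
\begin{align}
K\big(4-\tfrac43\kappa-2\xi\big)
 &=\sum_\bp(4-|\bp|^2)|c_\bp|^2
 \ge4+\av{(Tu+r)(4-D)(Tu+r)}\nonumber\\
 &\ge T^2(8-\kappa-2\xi+7\omega).
\label{eq:indef}
\end{align}
The last step uses $4\ge4E$ and $\av{r(4-D)r}\ge3\av{r^2}$. The first line shows that
the factor multiplying $K$ is positive. If $K<\frac{24}{11}T^2$, then
Eqs.~(\ref{eq:xi}) and (\ref{eq:indef}) imply
\begin{equation}
0>\frac{21\kappa-8}{11}+\frac{26}{11}\xi+7\omega
 \ge\frac{21\kappa-8}{11}-\frac{169}{847}(\kappa-q^2)
 \ge\frac{21q^2-8}{11}.
\end{equation}
This is false, since $21q^2>8.02$. The proof of (A) is complete.

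As a consequence, a field of rank at most three with $\mu,\nu\le-11/108$ has
\begin{equation}
f\ge\tfrac{11}{216}\av{U^2}
 -\tfrac13\sqrt{\tfrac{11}{24}\av{U^2}\av{U^4}}+\tfrac14\av{U^4}
 =\Big(\sqrt{\tfrac{11}{216}\av{U^2}}-\tfrac12\sqrt{\av{U^4}}\Big)^2\ge0 .
\label{eq:nonneg}
\end{equation}

We turn to the icosahedral modes, using their standard description as a projection of
the $D_6$ root system~\cite{MP}. Let $\be_1,\dots,\be_6$ lie along the five-fold axes,
with $|\be_i|^{-2}=2+2/\sqrt5$. These vectors are rationally independent, and
$\be_i\cdot\be_j=\varepsilon_{ij}|\be_1|^2/\sqrt5$ for $i\ne j$, with
$\varepsilon_{ij}=\pm1$. Set $\varepsilon_{ii}=0$. Because
$\sum\be_i\be_i^{\sf T}$ is isotropic, $\varepsilon^2=5I$. The 60 wavevectors are
$\alpha\be_i+\beta\be_j$ with $i<j$ and $\alpha,\beta=\pm1$. They have length 1 when
$\alpha\beta\varepsilon_{ij}=1$, and length $q$ otherwise. Equation~(\ref{eq:C}) holds
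with $2C$ the standard form in the basis $\be_i$.

On these modes the quartic term has a simple expression. Zero-sum quadruples made of
two opposite pairs contribute $3\av{U^2}^2-\frac32J$ to $\av{U^4}$ and $A$ to $E$. For
any other zero-sum quadruple, the three terms on the left of Eq.~(\ref{eq:quad}), with
$B=C$, are positive integers with sum 4. They are $1,1,2$ in some order, so these
quadruples contribute to $E$ two thirds of their contribution to $\av{U^4}$. Therefore
\begin{equation}
\av{U^4}=3\av{U^2}^2+\tfrac32(E-A-J),
\label{eq:quartic}
\end{equation}
where for an unnormalized field $E$, $A$ and $J$ are formed from its actual amplitudes.

Let $U^{(n)}$ contain the $N=2n(n-1)$ modes with $i,j\le n$, with real amplitudes
$s+\alpha\beta\varepsilon_{ij}\delta$. Then $U^{(6)}$ is the general icosahedral state.
The field $U^{(5)}$ has rank five and five-fold symmetry about $\be_6$. For
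$\bk=\alpha\be_i+\beta\be_j$,
\begin{equation}
c_\bk=4(n-2)s^2-4\alpha\beta\,\delta^2\sum_{m\le n}\varepsilon_{im}\varepsilon_{mj}.
\end{equation}
The sum vanishes for $n=6$ and equals $-\varepsilon_{i6}\varepsilon_{6j}$ for $n=5$. In
both cases $\av{U^3}=\sum a_\bk c_\bk=4N(n-2)s^3$; for $n=5$ the $\delta^3$ term is
proportional to $(\varepsilon^3)_{66}=0$. With $\chi=6-n$ for $n=5,6$, we also have
\begin{gather}
\av{U^2}=N(s^2+\delta^2),\qquad E=16N[(n-2)^2s^4+\chi\delta^4],\nonumber\\
A=8N(n-2)(s^2+\delta^2)^2,\qquad J=2N(s^4+6s^2\delta^2+\delta^4).
\end{gather}
Substitution into Eqs.~(\ref{eq:f}) and (\ref{eq:quartic}) gives the free energies
\begin{align}
f_6&=-30\bar\mu(s^2+\delta^2)-60\Delta s\delta-320s^3
      +15(513s^4+246s^2\delta^2+129\delta^4),\label{eq:f6}\\
f_5&=-20\bar\mu(s^2+\delta^2)-40\Delta s\delta-160s^3
      +10(297s^4+150s^2\delta^2+105\delta^4).\label{eq:f5}
\end{align}
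For $\delta=0$ the moment formulas hold for $n=3,4$ as well; see Table~\ref{tab}.

At $\delta=0$ and $s=32/1539$, Eq.~(\ref{eq:f6}) becomes
$f_6=-30s^2(\bar\mu+512/4617)$. This is negative throughout the
triangle~(\ref{eq:triangle}). Together with Eq.~(\ref{eq:nonneg}), it proves the first
part of (B). The triangle exists because the icosahedral ratio $256/513$ in
Table~\ref{tab} exceeds $11/24$.

\begin{table}[b]
\begin{tabular}{l|c|c|c|c|c|c}
Structure & Rank & $N$ & $g$ & $h$ & $g^2/h$ & $10^3f$ at $\mu=\nu=0$\\ \hline
hexagonal & 2 & 6 & 2 & 15 & $4/15$ & $-2.370$\\
bcc, $U^{(3)}$ & 3 & 12 & 4 & 45 & $16/45$ & $-2.809$\\
$U^{(4)}$ & 4 & 24 & 8 & 141 & $64/141$ & $-2.922$\\
pentagonal, $U^{(5)}$ & 5 & 40 & 12 & 297 & $16/33$ & $-2.638$\\
icosahedral, $U^{(6)}$ & 6 & 60 & 16 & 513 & $256/513$ & $-2.427$\\ \hline
\end{tabular}
\caption{\label{tab}States with $N$ modes of equal amplitude $s$, for which
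$\av{U^3}=Ngs^3$ and $\av{U^4}=Nhs^4$. The ratio $\av{U^3}^2/(\av{U^2}\av{U^4})$
equals $g^2/h$, and the last column is the minimum $-Ng^4/(12h^3)$ over $s$. The field
$U^{(3)}$ has the same resonances as bcc.}
\end{table}

To prove (C), we allow arbitrary amplitudes on the 30 points and return to
Eq.~(\ref{eq:match}). Two triads through the point $\pm\be_i\pm\be_j$ each involve one
further index. If these further indices agree (type I), one matching pairs points with
identical index sets and the other pairs adjacent points. If they differ (type II), one
matching pairs points with disjoint index sets and the other pairs adjacent points. The
hinges are counted as follows:
\begin{itemize}
\item $\be_1+\be_2$ and $\be_1-\be_2$ have 16 hinges, all of type I;
\item $\be_1+\be_2$ and $\be_3+\be_4$ have 8 hinges, all of type II;
\item $\be_1+\be_2$ and $\be_1+\be_3$ have the type I hinge $\be_2+\be_3$ and the six
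type II hinges $\be_1\pm\be_m$, $m\ge4$.
\end{itemize}
Signed permutations of the indices carry every pair to one of these. For $0\le w\le8$,
give the nonadjacent matching the weight $w/16$ in type I and $w/8$ in type II. For a
normalized field, Eq.~(\ref{eq:h}) becomes
\begin{equation}
E\le\big(8-\tfrac{13}{16}w\big)A+w(1-A-J).
\end{equation}
Since $J\ge1/30$, the choices $w=128/29$ and $w=8$ give, respectively,
\begin{equation}
E\le\tfrac{128}{29}(1-J)\le\tfrac{64}{15},\qquad
E+\tfrac{13}2(A+J)\le8-\tfrac32J\le\tfrac{159}{20}.
\label{eq:two}
\end{equation}
Combining the second bound with Eq.~(\ref{eq:quartic}) yields
$K\ge\frac{303}{260}+\frac{45}{26}T^2$.

Now write $U=\rho u$ with $\rho=\sqrt{60}\,s\ge0$, and put $\zeta=T\rho$. The first
bound in Eq.~(\ref{eq:two}) says that $\zeta\le16s$. For $\mu=\nu$,
\begin{equation}
f\ge-\tfrac\mu2\rho^2+\tfrac{303}{1040}\rho^4
 +\rho^2\big(-\tfrac13\zeta+\tfrac{45}{104}\zeta^2\big).
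\label{eq:lower}
\end{equation}
The bracket decreases strictly until $\zeta=52/135=16s_0$, where $s_0=13/540$. For
$s\le s_0$, the right side is therefore smallest at $\zeta=16s$, where it equals
$f_6(s,0)$. For $s\ge s_0$, replace the bracket by its minimum $-26/405$. The resulting
function equals $f_6(s_0,0)$ at $s_0$, and its derivative with respect to $\rho^2$ is
\begin{equation}
-\tfrac\mu2-\tfrac{26}{405}+\tfrac{303}{520}\rho^2\ge-\tfrac\mu2-0.04394>0
\qquad(\mu\le-0.088).
\end{equation}
Hence $\min f=\min_sf_6(s,0)$, which is negative in the range of (C).

A minimizer must have $T=\sqrt{64/15}$. By Eq.~(\ref{eq:two}) its 60 amplitudes then
have equal modulus, and every resonant triple product must be positive. Its phases are
thus additive whenever two roots sum to a root. Each nonsimple positive root is a
positive root plus a simple root, so the phases define a character of the $D_6$ lattice.
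Such a character is a translation combined with a phason shift. This proves (C).

For (D), let $(s,\delta)$ minimize $f_6$. The minimum is negative and the quadratic
part of $f_6$ is nonnegative, so $s>0$. The stationarity conditions can be written as
\begin{equation}
\delta\,(-\bar\mu+123s^2+129\delta^2)=\Delta s,\qquad
513s^2-16s=\bar\mu+\frac{\delta^2}{s^2}(-\bar\mu+129\delta^2).
\end{equation}
They imply $|\delta|\le0.8s$ and $513s^2-16s\ge-0.071$. At a stationary point, $f_6$
equals $160s^3$ minus its quartic part, and that part is at most $13320s^4$. Negativity
therefore gives $s>0.012$. The convex function $513s^2-16s$ is below $-0.071$ at both
$0.012$ and $0.0258$, so in fact $s>0.0258$. Taking $\lambda=\sqrt{3/2}$ in
Eqs.~(\ref{eq:f6}) and (\ref{eq:f5}), we find
\begin{equation}
f_5(\lambda s,\lambda\delta)-f_6(s,\delta)
=s^3\big(320-120\sqrt6-1012.5\,s\big)-\delta^2\big(315s^2-427.5\,\delta^2\big)<0,
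\end{equation}
because $320-120\sqrt6<26.07$ and $1012.5\,s>26.12$. This proves (D).

Statement (D) changes the phase diagram. The preprint of Ref.~\cite{SAKR} reports
icosahedral global stability on the arc $(\mu,\nu)=0.1(\cos\theta,\sin\theta)$ with
$213.53^\circ\le\theta\le236.47^\circ$. On that arc $\bar\mu>-0.071$ and
$|\Delta|<0.21|\bar\mu|$, so the pentagonal state has lower $f$ along all of it. At
$\mu=\nu=-0.071$, for example, the minima of $f_5(s,0)$ and $f_6(s,0)$ are
$-6.82\times10^{-4}$ and $-6.68\times10^{-4}$. Table~\ref{tab} shows in addition that
at $\mu=\nu=0$ the aperiodic state $U^{(4)}$ lies below the bcc, hexagonal and
icosahedral states. The icosahedral phase survives nearer to melting, where (B) and (C)
apply.

It remains to prove the second part of (B). The icosahedral field has the same negative
free energy, $-\gamma$ say, for every $\sigma_0$. Suppose that along a sequence
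$\sigma_0\to-\infty$ there are periodic fields with periods of length at most $L$ and
with $F\le-\gamma$. Their nonzero reciprocal lattice vectors have length at least
$d=2\pi/L$. For some constant $c$ we have $|\ell|\le c(1+\Pi^2)$, so $F<0$ implies
\begin{equation}
\tfrac12\big(|\sigma_0|q^{-4}-c\big)\sum_\bk\Pi^2|a_\bk|^2+\tfrac14\av{U^4}
\le\tfrac c2\av{U^2}+\tfrac13|\av{U^3}| .
\end{equation}
Thus $\av{U^4}$ stays bounded and $\sum\Pi^2|a_\bk|^2\to0$. The sum of $\Pi^{-2}$ over
lattice vectors with $|\bk|>2$ is bounded in terms of $d$. By the Cauchy--Schwarz
inequality, the part of $U$ with $|\bk|>2$ therefore tends to zero uniformly. Its
contribution to the $\ell$ term also tends to zero.

The number of remaining modes is bounded, so along a subsequence their wavevectors and
amplitudes converge. The limit $U_\infty$ is a two-shell field. Every integer
combination of the wavevectors has length zero or at least $d$. Consequently the
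limiting wavevectors generate a discrete lattice, and the resonances of order at most
four eventually agree with those of the limit. Dropping the nonnegative $\sigma_0$ term
and using Eq.~(\ref{eq:nonneg}), we obtain $\liminf F\ge f[U_\infty]\ge0$. This
contradicts $F\le-\gamma$ and completes the proof.

In conclusion, two length scales and a local cubic nonlinearity suffice to make the
icosahedral QC more favorable than every periodic crystal in the weakly nonlinear limit.
Within the triangle~(\ref{eq:triangle}), any two-shell field with lower free energy than
the liquid needs at least four rationally independent wavevectors. Three questions
remain open. We have not excluded aperiodic competitors outside the 60 icosahedral
modes, nor shown that $U^{(5)}$ or $U^{(4)}$ is ever a global minimum. The threshold on
$\sigma_0$ in (B) is not explicit, so it gives no guarantee at the value $-100$ used in
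Ref.~\cite{SAKR}; some dependence on $L$ is unavoidable, since a large piece of QC can
be repeated periodically at only a surface cost. Finally, the best constant in
Eq.~(\ref{eq:main}) lies between the bcc value $16/45$ and $11/24$, and lowering the
upper bound would enlarge the triangle.

\end{document}
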